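# A continued-fraction proof of quantitative rigidity for maps from $\mathbb S^2$ to $\mathbb S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupflin proved that a map $\mathbb S^2\to\mathbb S^2$ with energy defect $\delta$ is described, up to a squared error $C\delta(1+|\log\delta|)$, by rational maps living at widely separated scales. We give a short elementary proof of both forms of her theorem. We subtract one simple pole at a time, which lowers the degree by one and increases the defect by at most a constant factor. This expands the map as a finite continued fraction. The approximating rational maps are obtained by deleting terms from it.

## 1. Introduction

For $v\in H^1(\mathbb S^2,\mathbb S^2)$ put
$$E(v)=\frac12\int|\nabla v|^2,\qquad \delta_v=E(v)-4\pi\deg v .$$
The defect $\delta_v$ is nonnegative and vanishes exactly for rational maps. It suffices to consider nonnegative degrees, since a reflection changes the sign of the degree.

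**Known results.** In degree one, Bernand-Mantel, Muratov and Simon [1] proved that $\int|\nabla(v-\omega)|^2\le C\delta_v$ for some Möbius map $\omega$. Topping [11] and Hirsch and Zemas [6] gave shorter proofs. Deng, Sun and Wei [4] proved a local version in higher degree, showed that the uniform estimate fails in degree two, and proposed a logarithmic correction.

Rupflin [7] showed that in higher degree one must compare $v$ with a collection of rational maps, and she proved the theorem below. It combines her two main results, Theorems 1.1 and 1.2 of [7].

**Theorem.** *Let $k\ge1$ and $\alpha<\infty$. There is $C=C(k,\alpha)$ such that for every $v\in H^1(\mathbb S^2,\mathbb S^2)$ of degree $k$ and defect $\delta=\delta_v$ there exist*

- *Möbius maps $M_1,\dots,M_k$ and a partition of $\{1,\dots,k\}$ into nonempty sets $I_1,\dots,I_n$;*
- *rational maps $\omega_1,\dots,\omega_n$ with $\deg\omega_i=|I_i|$;*
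- *a partition of $\mathbb S^2$ into connected sets $\Omega_1,\dots,\Omega_n$, each obtained from a round disc, or from $\mathbb S^2$, by removing finitely many (possibly no) smaller round discs;*

*with the following properties. For each $i$, with $\rho_i^2=\frac12\sum_{j\in I_i}|\nabla M_j|^2$,*
$$|\nabla\omega_i|^2\le C\rho_i^2, \tag{A}$$
$$\int_{\Omega_i}|\nabla(v-\omega_i)|^2+\int_{\mathbb S^2}\rho_i^2\,|v-\omega_i|^2\le C\delta(1+|\log\delta|), \tag{B}$$
$$\int_{\mathbb S^2\setminus\Omega_i}\big(\rho_i^2+|\nabla\omega_i|^2\big)\le C\delta^{2\alpha},\qquad \operatorname*{osc}_V\omega_i\le C\delta^\alpha \tag{C}$$
*for every component $V$ of $\mathbb S^2\setminus\Omega_i$.*

Rupflin also showed that the rate in (B) is optimal for $k\ge2$ [7, Theorem 1.4]. That is a separate construction, which we neither use nor repeat. See [8] for a recent account and for degree-one maps from surfaces of positive genus.

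**What is new.** To our knowledge, [7] contains the only previous proof of the theorem. It rests on a new weighted Łojasiewicz inequality and on the theory of the harmonic map flow with bubbling. Each $\omega_i$ is produced by two weighted flows with a surgery between them. This is repeated through a hierarchy of gauges, using further lemmas on energy quantisation and on gradients of rational maps.

Our proof needs none of these ingredients. It also uses no compactness argument, no spectral gap and no degree-one theorem. Its core is a new expansion (Proposition 3), which reads schematically
$$v\approx U_1\Big(\frac{c_1}{z-a_1}+U_2\Big(\frac{c_2}{z-a_2}+\dots+U_k\Big(\frac{c_k}{z-a_k}+v_k\Big)\cdots\Big)\Big).$$
Here the $U_j$ are rotations. The remainder $v_k$ and the error made at each level have energy $O(\delta)$, with no logarithm. The map $\omega_i$ keeps the poles belonging to one cluster of positions and scales. The logarithm enters only once, through a linear Poincaré inequality.

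**Borrowed ideas.** Extracting bubbles one by one at the smallest concentration scale is familiar from Struwe [10] and Brezis and Coron [2]. The good circle in Lemma 1 is the Courant–Lebesgue argument. Separating scales by powers of $\delta$ follows [7]. Inequality (11) is in the spirit of Brezis and Gallouet [3].

## 2. Preliminaries

Let $\sigma(w)=(2w,1-|w|^2)/(1+|w|^2)$ be inverse stereographic projection, and put $N=\sigma(0)$ and $S=\sigma(\infty)$. The theorem is conformally invariant, so we identify the domain with $\hat{\mathbb C}$ and use the flat metric, with $z=x+iy$. We write $D(a,r)$ for an open disc, $D_r=D(0,r)$, and $E(v,X)$ for the energy on a set $X$. Differences of sphere-valued maps are taken in $\mathbb R^3$.

Constants implied by $\lesssim$ and $\approx$ are absolute until the end of Lemma 2. Afterwards they may depend on $k$ and $\alpha$.

We use three standard facts.

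**(F1)** Let $J_v=v\cdot(v_x\times v_y)$. For $v\in H^1(\mathbb S^2,\mathbb S^2)$, the number $\deg v=\frac1{4\pi}\int J_v$ is an integer, because smooth maps are dense [9]. Hence it is constant along continuous paths in $H^1$.

**(F2)** If $4\le t\le5$ and $F\in L^2(D_t)$, there is $h$ with $h_{\bar z}=F$ and $\|h\|_{H^1(D_t)}\lesssim\|F\|_{L^2(D_t)}$. Indeed, take $h=4\varphi_z$, where $\varphi\in H^2\cap H^1_0$ solves $\Delta\varphi=F$.

**(F3)** If $B$ is a disc and $f\in H^1(B)$ has zero trace or zero mean, then
$$|f(z)|\lesssim\int_B\frac{|\nabla f(\zeta)|}{|z-\zeta|}\,dA(\zeta)\quad\text{for a.e. }z\in B$$
[5, Lemmas 7.14 and 7.16].

Put $\bar Dv=v_y-v\times v_x$. Then
$$\tfrac12|\nabla v|^2-J_v=\tfrac12|\bar Dv|^2,\qquad\text{so}\qquad \delta_v=\tfrac12\int|\bar Dv|^2. \tag{1}$$
Where $v=\sigma(f)$, we have
$$|\nabla v|=\frac{2|\nabla f|}{1+|f|^2},\qquad |\bar Dv|=\frac{4|f_{\bar z}|}{1+|f|^2}. \tag{2}$$
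If $\Phi$ is a smooth map between Euclidean spaces with bounded first and second derivatives, the chain rule gives
$$\begin{aligned}|\Phi(p)-\Phi(q)|&\le C_\Phi|p-q|,\\ |\nabla(\Phi(p)-\Phi(q))|&\le C_\Phi\big(|\nabla(p-q)|+|p-q|\,|\nabla q|\big).\end{aligned} \tag{3}$$

Transfer complex addition to the sphere by $\sigma(w)\oplus\sigma(w')=\sigma(w+w')$. This operation has neutral element $N$ and is holomorphic on $(\mathbb S^2\times \mathbb S^2)\setminus\{(S,S)\}$. Call a pair $(p,q)$ of sphere-valued maps **$\gamma$-admissible** if
$$|p-S|+|q-S|\ge\gamma\quad\text{a.e.}$$
Such pairs take values in a compact set on which $\oplus$ agrees with a map in $C_c^\infty(\mathbb R^6,\mathbb R^3)$. So (3) applies with $\Phi=\oplus$ to any two $\gamma$-admissible pairs. Since $\oplus$ is holomorphic, the chain rule also gives, for such a pair,
$$|\nabla(p\oplus q)|\le C_\gamma(|\nabla p|+|\nabla q|),\qquad |\bar D(p\oplus q)|\le C_\gamma(|\bar Dp|+|\bar Dq|). \tag{4}$$

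## 3. The continued fraction

Where the energy is small, a map can be made holomorphic at a cost proportional to its defect.

**Lemma 1.** *Let $v\in H^1(\mathbb S^2,\mathbb S^2)$ satisfy $E(v,D_5)\le10^{-2}$. Then there is $\tilde v\in H^1(\mathbb S^2,\mathbb S^2)$ of the same degree, equal to $v$ outside $D_5$, with*
$$\int|\nabla(v-\tilde v)|^2+\delta_{\tilde v}\lesssim\delta_v ,$$
*such that on $D_2$ the map $\tilde v$ is holomorphic and $|\nabla\tilde v|\lesssim1$.*

*Proof.* By Fubini and Cauchy–Schwarz, for some $t\in(4,5)$ the trace of $v$ on $\partial D_t$ is an absolutely continuous loop of length at most $(10\pi\cdot 0.02)^{1/2}<1$. After rotating the target, we may assume that $v=(v^1,v^2,v^3)$ has $v^3>0$ on this circle.

Define $w\in H^1$ by $w=(v^1,v^2,|v^3|)$ in $D_t$ and $w=v$ elsewhere. Let $X=D_t\cap\{v^3<0\}$. Then
$$4\pi(\deg v-\deg w)=2\int_XJ_v .$$
The right side has modulus at most $0.02$, so it vanishes by (F1). Now (1) gives $E(v,X)\le\delta_v$. Therefore
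$$\deg w=\deg v,\qquad\delta_w=\delta_v,\qquad\int|\nabla(v-w)|^2\le8\delta_v .$$

On $D_t$ we have $w=\sigma(f)$ with $|f|\le1$. By (1), (2) and the energy bound, $\int_{D_t}|f_{\bar z}|^2\lesssim\min(\delta_v,1)$. By (F2) and Weyl's lemma,
$$f=g+h,\qquad g\text{ holomorphic},\qquad\|h\|_{H^1(D_t)}^2\lesssim\min(\delta_v,1).$$
Since $\|g\|_{L^2(D_t)}\lesssim1$, we have $|g'|\lesssim1$ on $D_3$.

Fix $\chi\in C_c^\infty(D_3)$ with $\chi=1$ on $D_2$. Put $\tilde v=\sigma(g+(1-\chi)h)$ on $D_3$ and $\tilde v=w$ elsewhere. Thus $\tilde v=\sigma(g)$ on $D_2$. By (3) with $\Phi=\sigma$, both $w$ and $\tilde v$ are within $C\delta_v^{1/2}$ of $\sigma(g)$ in $H^1(D_3)$. By (2), $|\bar D\tilde v|\lesssim|h|+|\nabla h|$ on $D_3$, so $\delta_{\tilde v}\lesssim\delta_v$. Finally, the path $\sigma(f-\tau\chi h)$, $0\le\tau\le1$, extended by $w$, shows that $\deg\tilde v=\deg w$. ∎

Let $\varepsilon=10^{-4}$. If $\deg v\ge1$, the function $r\mapsto\sup_{b\in\mathbb C}E(v,D(b,r))$ is continuous and nondecreasing, with limits $0$ and $E(v)\ge4\pi$. Let $R(v)$ be the least $r$ at which it equals $\varepsilon$.

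**Lemma 2 (removing a pole).** *There are absolute constants $\delta_*,\gamma\in(0,1)$ with the following property. If $\deg v\ge1$ and $\delta_v\le\delta_*$, then*
$$v=U(M\oplus v')+u,\qquad M=\sigma\Big(\frac c{z-a}\Big),$$
*where $U\in SO(3)$, $a,c\in\mathbb C$, $v'\in H^1(\mathbb S^2,\mathbb S^2)$, and:*

1. *$|c|\approx R(v)$, and $(M,v')$ is $\gamma$-admissible;*
2. *$u=0$ outside $D(a,6R(v))$, and $\int|\nabla u|^2+\delta_{v'}\lesssim\delta_v$;*
3. *$\deg v'=\deg v-1$;*
4. *$R(v')\gtrsim R(v)$ if $\deg v'\ge1$.*

*Proof.* Translate and dilate so that $R(v)=1$ and $E(v,D_1)\ge\varepsilon/2$. A disc of radius $5$ is covered by $100$ unit discs, so Lemma 1 applies around every point of $\mathbb C$. Apply it at the origin and put $u=v-\tilde v$.

*Finding a pole.* If $\delta_*$ is small, then $E(\tilde v,D_1)\ge\varepsilon/4$. Hence $|\nabla\tilde v(a)|\approx1$ at some $a\in D_1$. Rotate the target so that $\tilde v(a)=S$; this accounts for $U$.

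Since $|\nabla\tilde v|\lesssim1$ on $D_2$, on a disc of fixed radius about $a$ we can write $\tilde v=\sigma(1/\phi)$. Here $\phi$ is holomorphic, $|\phi|\le1$, $\phi(a)=0$ and $|\phi'(a)|\approx1$. By Cauchy's estimates, $(z-a)/\phi(z)$ is holomorphic and uniformly bounded on $D(a,2\kappa)$ for some absolute $\kappa>0$. Its value at $a$ is $c=1/\phi'(a)$. Thus on $D'=D(a,\kappa)$,
$$\tilde v=\sigma(m+\psi),\qquad m=\frac c{z-a},\qquad |c|\approx1,$$
where $\psi$ is holomorphic and $|\psi|+|\psi'|\lesssim1$.

*Subtracting it.* Put $M=\sigma(m)$ and $v'=\tilde v\oplus\sigma(-m)$, so that $\tilde v=M\oplus v'$. On $D'$ we have $v'=\sigma(\psi)$ with $|\psi|\lesssim1$. Outside $D'$ we have $|m|\lesssim1$. This proves 1. Moreover,
$$|\nabla v'|\lesssim|\nabla\tilde v|+|\nabla M|,\qquad|\bar Dv'|\lesssim|\bar D\tilde v|. \tag{5}$$
Outside $D'$ this follows from (4), as $m$ is holomorphic and bounded there. On $D'$ it holds because $v'$ is holomorphic and $|\nabla v'|\lesssim1\approx|\nabla M|$. So $v'\in H^1$ and $\delta_{v'}\lesssim\delta_{\tilde v}\lesssim\delta_v$. Together with Lemma 1, this proves 2.

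*The degree.* Take $\chi\in C_c^\infty(D')$ equal to $1$ near $a$. The maps
$$\sigma\big(\chi m+\tau(1-\chi)m\big)\oplus v',\qquad 0\le\tau\le1,$$
form a continuous path in $H^1$ from $v''=\sigma(\chi m)\oplus v'$ to $\tilde v$. The maps $v''$ and $v'$ agree outside $\operatorname{supp}\chi$ and are smooth in $D'$. The difference of their degrees is therefore the difference of their signed counts of preimages of $S$ in $D'$. The map $v'$ has no such preimage. The map $v''$ has exactly one, the simple pole $a$. This proves 3.

*The radius.* Lemma 1, applied around an arbitrary point $b$, gives $E(v,D(b,\theta))\lesssim\theta^2+\delta_v$ for $\theta\le1$. By (5), $|\nabla v'|\lesssim|\nabla v|+|\nabla u|+1$. Hence also
$$\sup_bE(v',D(b,\theta))\lesssim\theta^2+\delta_v .$$
The left side is less than $\varepsilon$ if $\theta$ and $\delta_*$ are small absolute constants. This proves 4. ∎

Apply Lemma 2 $k$ times. The last map has degree zero, so its energy equals its defect. This gives the expansion.

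**Proposition 3.** *Let $\deg v=k\ge1$, and let $\delta=\delta_v$ be small in terms of $k$. Then there are maps $v=v_0,v_1,\dots,v_k\in H^1(\mathbb S^2,\mathbb S^2)$ with*
$$v_{j-1}=U_j(M_j\oplus v_j)+u_j,\qquad M_j=\sigma\Big(\frac{c_j}{z-a_j}\Big),\qquad U_j\in SO(3),$$
*such that each pair $(M_j,v_j)$ is $\gamma$-admissible and*
$$E(v_k)+\sum_j\int|\nabla u_j|^2\lesssim\delta .$$
*With $r_j=|c_j|>0$, the error $u_j$ vanishes outside $D(a_j,Cr_j)$, and*
$$r_j\lesssim r_l\quad\text{for }j\le l. \tag{6}$$

Put
$$\mu_j=\frac{|\nabla M_j|}{\sqrt2}=\frac{2r_j}{r_j^2+|z-a_j|^2},\qquad\text{so that}\qquad\int\mu_j^2=4\pi .$$
Let $G=|\nabla v_k|+\sum_j|\nabla u_j|$. Iterating (4) gives, for $0\le s\le k$,
$$|\nabla v_s|\lesssim\sum_{j>s}\mu_j+G,\qquad\int G^2\lesssim\delta. \tag{7}$$

## 4. The partition

We now begin the proof of the theorem. Two cases are settled by taking $n=1$ and $\Omega_1=\mathbb S^2$, so that (C) is vacuous.

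- If $\delta=0$, take $\omega_1=v$. Then (7) gives (A).
- If $\delta\ge\delta_0$ for a fixed $\delta_0(k,\alpha)>0$, take $\omega_1=\sigma(z^k)$ and $M_j=\sigma(z)$ for all $j$. Then (A) holds, and (B) follows from $E(v)=4\pi k+\delta\lesssim\delta$.

So assume that $\delta>0$ is as small as we wish in terms of $k$ and $\alpha$. We may also assume $\alpha\ge1$. Take the $M_j$ from Proposition 3.

**Clusters.** Let
$$d_{jl}=\frac{r_j+r_l+|a_j-a_l|}{\min(r_j,r_l)} .$$
By the pigeonhole principle there is $\lambda=\delta^{-5^q\alpha}$, with $q\in\{0,\dots,k^2\}$, such that no $d_{jl}$ lies in $(\lambda,\lambda^5]$. Thus $\lambda$ is as large as we wish, and
$$\lambda^{-1}\le\delta^\alpha\le\delta,\qquad\log\lambda\lesssim|\log\delta| .$$
If $d_{ij},d_{jl}\le\lambda$, then $d_{il}\le 2\lambda r_j/(r_j/\lambda)=2\lambda^2$, and hence $d_{il}\le\lambda$. So "$d_{jl}\le\lambda$" is an equivalence relation. We call its classes *clusters*.

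We label each cluster by its largest index $s$, its *leader*, and denote it by $I_s$. As in the theorem, $\rho_s^2=\sum_{j\in I_s}\mu_j^2$.

Let $A_j$ be the closed disc with centre $a_j$ and radius $3\lambda r_j$. For $j,l$ in different clusters,
$$A_j\cap A_l\ne\emptyset\quad\Longrightarrow\quad\min(r_j,r_l)\le\lambda^{-3}\max(r_j,r_l), \tag{8}$$
because then $\lambda^5<d_{jl}\le(2+6\lambda)\max(r_j,r_l)/\min(r_j,r_l)$.

**Domains.** For each leader $s$, choose an open disc $B_s$ with centre $a_s$ and radius in $[2\lambda r_s,3\lambda r_s]$. We require $\partial B_s$ to miss $A_t$ for every other leader $t$ with $r_t\le r_s$. This is possible because, by (8), each such $t$ excludes an interval of radii of length at most $6\lambda^{-2}r_s$. The circles $\partial B_s$ are then pairwise disjoint, so any two of the discs are nested or disjoint.

Fix a leader $o$ such that $B_o$ is maximal under inclusion. Assign each point of $\hat{\mathbb C}$ to the leader of the smallest disc $B_s$ containing it, or to $o$ if there is no such disc. Let $\Omega_s$ be the set of points assigned to $s$.

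These sets partition $\hat{\mathbb C}$. Each $\Omega_s$ is obtained from $B_s$ (from $\hat{\mathbb C}$ if $s=o$) by removing compactly contained discs $B_t$ with disjoint closures. In particular it is connected.

**Negligible sets.** Call a set *negligible for $s$* if it is disjoint from $B_s$, or if it is a Euclidean disc of radius at most $3\lambda^{-2}r_s$. The set $\hat{\mathbb C}\setminus\Omega_s$ has at most $k$ components. Each is either disjoint from $B_s$ or equal to some $B_t\subsetneq B_s$. By (8), all of them are negligible for $s$.

For $j\in I_s$ we have $|a_j-a_s|\le\lambda r_s$ and $r_s/\lambda\le r_j\lesssim r_s$, where the last inequality is (6). Hence
$$\rho_s\lesssim\frac{\lambda}{r_s}\ \text{ everywhere},\qquad\rho_s\lesssim\frac{r_s}{|z-a_s|^2}\ \text{ outside }B_s. \tag{9}$$
Let $V$ be negligible for $s$, and let $\omega$ be a rational map with $|\nabla\omega|\lesssim\rho_s$. Then (9) gives
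$$\int_V\rho_s^2\lesssim\lambda^{-2},\qquad\operatorname*{osc}_V\omega\lesssim\lambda^{-1}. \tag{10}$$
For the oscillation, integrate along radial rays to $\infty$ if $V$ is disjoint from $B_s$, and along segments if $V$ is a small disc. Thus **(C) follows from (A)**.

## 5. The rational maps

Fix a leader $s$ and drop it from the notation $I_s,\rho_s,B_s,\Omega_s$. Put
$$\|f\|^2=\int_\Omega|\nabla f|^2+\int_{\mathbb C}\rho^2|f|^2,\qquad\eta=(\delta|\log\delta|)^{1/2}.$$
It remains to find a rational map $\omega$ of degree $|I|$ with $|\nabla\omega|\lesssim\rho$ and $\|v-\omega\|\lesssim\eta$.

We first show that if $f\in H^1(B)$ has zero trace or zero mean, then
$$\int_B\rho^2|f|^2\lesssim\log\lambda\int_B|\nabla f|^2. \tag{11}$$
Split the integral in (F3) at $|z-\zeta|=\tau:=r_s/\lambda$. By Cauchy–Schwarz, the far part is pointwise at most $(2\pi\log(6\lambda^2))^{1/2}\|\nabla f\|_{L^2(B)}$. By Young's convolution inequality, the near part has $L^2$ norm at most $2\pi\tau\|\nabla f\|_{L^2(B)}$. Use $\int\rho^2\le4\pi k$ for the far part and $\rho\lesssim1/\tau$ for the near part. This gives (11).

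The next lemma identifies the terms of the continued fraction that can be discarded.

**Lemma 4.**

1. *There is $p\in\mathbb S^2$ with $\|v_s-p\|\lesssim\eta$.*
2. *If $j\in I$, then $\|u_j\|\lesssim\eta$.*
3. *If $j<s$ and $j\notin I$, then $\|u_j\|+\|M_j-N\|\lesssim\eta$.*

*Proof.* If $j$ lies in another cluster $I_t$, then $\Omega\subset\hat{\mathbb C}\setminus\Omega_t$. So (10), applied to $t$, gives $\int_\Omega\mu_j^2\lesssim\lambda^{-2}\le\delta$. Together with (7), this bounds the gradient terms in all three statements. It remains to bound the weighted $L^2$ terms.

*Statement 1.* Let $j>s$, so that $j\notin I$. By (8) and (6), either $B$ is disjoint from $A_j$, or $r_s\le\lambda^{-3}r_j$. In both cases the formula for $\mu_j$ gives $\int_B\mu_j^2\lesssim\lambda^{-2}$. Hence $\int_B|\nabla v_s|^2\lesssim\delta$ by (7).

Let $\bar v$ be the mean of $v_s$ over $B$. Apply (11) on $B$. Outside $B$, use (10) and $|v_s-\bar v|\le2$. We obtain $\int\rho^2|v_s-\bar v|^2\lesssim\eta^2$. A point $p\in\mathbb S^2$ nearest to $\bar v$ satisfies $|v_s-p|\le2|v_s-\bar v|$, which proves the claim.

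*Statement 2.* The map $u_j$ vanishes outside $D(a_j,Cr_j)$. This disc lies in $B$, since $|a_j-a_s|+Cr_j<2\lambda r_s$ for large $\lambda$. So (11) applies.

*Statement 3.* By (8) and (6), either $A_j$ is disjoint from $B$, or $r_j\le\lambda^{-3}r_s$. So $A_j$ is negligible for $s$, and $\int_{A_j}\rho^2\lesssim\lambda^{-2}$. On $A_j$, both $|u_j|$ and $|M_j-N|$ are at most $2$. Outside $A_j$, we have $u_j=0$ and $|M_j-N|\lesssim\lambda^{-1}$. Both weighted integrals are therefore $O(\lambda^{-2})$. ∎

Define $w_s\equiv p$ and, for $j=s,s-1,\dots,1$,
$$w_{j-1}=U_j(M_j^*\oplus w_j),\qquad M_j^*=\begin{cases}M_j,&j\in I,\\ N,&j\notin I.\end{cases}$$
We show by downward induction that $w_j$ is rational and
$$\deg w_j=\#\{l\in I:l>j\},\qquad|\nabla w_j|\lesssim\sum_{l\in I,\ l>j}\mu_l,\qquad\|v_j-w_j\|\lesssim\eta. \tag{12}$$
For $j=s$ this follows from statement 1 of Lemma 4. Assume (12) for some $j\ge1$.

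*The pair $(M_j^*,w_j)$ is $\gamma/4$-admissible at every point.* This is clear where $M_j^*=N$. So suppose that $j\in I$ and
$$|M_j-S|+|w_j-S|<\gamma/4$$
at some point of $\mathbb C$. By (12) and (6), $|\nabla M_j|+|\nabla w_j|\lesssim1/r_j$. The sum therefore stays below $\gamma/2$ on a disc of radius $\approx r_j$.

On that disc $|v_j-w_j|\ge\gamma/2$ a.e., because $(M_j,v_j)$ is $\gamma$-admissible. Also $M_j$ lies in the southern hemisphere there, so $|z-a_j|<r_j$ and $\rho\ge\mu_j\ge1/r_j$. Hence $\|v_j-w_j\|\gtrsim1$, which contradicts (12) when $\delta$ is small.

*The degree.* If $j\notin I$, then $w_{j-1}=U_jw_j$. If $j\in I$, admissibility gives $w_j(a_j)\ne S$. Adding $c_j/(z-a_j)$ then creates one new simple pole and preserves all other poles with their orders. So $w_{j-1}$ is rational of the required degree.

*The estimates.* The gradient bound for $w_{j-1}$ follows from (4). Next apply (3) with $\Phi=\oplus$ to the pairs $(M_j,v_j)$ and $(M_j^*,w_j)$. Since $|\nabla M_j^*|+|\nabla w_j|\lesssim\rho$, we get
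$$\|v_{j-1}-w_{j-1}\|\lesssim\|u_j\|+\|M_j-M_j^*\|+\|v_j-w_j\|\lesssim\eta$$
by Lemma 4 and (12). This completes the induction. It has at most $k$ steps, so all constants and smallness conditions depend only on $k$ and $\alpha$.

Set $\omega_s=w_0$. By (12), it has degree $|I_s|$ and satisfies (A) and (B). By (10), it satisfies (C). Doing this for every leader, and numbering the leaders $1,\dots,n$, proves the theorem. ∎

**Remark.** For $k=1$ the argument also gives the estimate of [1], without a logarithm. In that case $\rho^2|dz|^2$ is a round metric, and $u_1$ vanishes on a set of area $\gtrsim1$ in this metric. The Poincaré inequality on the sphere gives $\|v_1-p\|+\|u_1\|\lesssim\delta^{1/2}$ for a suitable $p\in\mathbb S^2$. So (12) holds with $\eta=\delta^{1/2}$.
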